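\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\SHI}{\mathit{SHI}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\CLI}{\mathit{CLI}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

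\title{Connected sums and annular gluing in instanton link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a connected sum formula for the minus version of instanton link homology. It holds on the chain level, with one variable for each component, for arbitrary links in arbitrary closed 3-manifolds. We also show that the free model proposed by Ghosh and Zemke is a link invariant, computes the direct limit, and satisfies an equivariant oriented skein triangle. This proves two of their conjectures. All of these results come from a formula for gluing any balanced sutured manifold along two annuli, each crossed by two suture arcs. The formula is stated in terms of a complex of vector bundles on a product of projective lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the link invariants which come from Kronheimer and Mrowka's sutured instanton homology \cite{KMSutures}. The exterior of a link $L$ with meridional sutures gives the vector space $\widehat{\KHI}(L)$. Longitudinal sutures give a system of groups related by bypass maps. Adapting Heegaard Floer constructions of Etnyre, Vela-Vick and Zarev \cite{EVZ} and Golla \cite{Golla}, Li \cite{Li} and Ghosh and Li \cite{GL} defined $\KHI^-(L)$ as the direct limit of this system. If $L$ has $\ell$ components, it is a module over $\C[U_1,\dots,U_\ell]$.

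Ghosh and Zemke \cite[Theorem~1.1]{GZ} proved that, for null-homologous knots, $\KHI^-(K_1\#K_2)$ is the derived tensor product of $\KHI^-(K_1)$ and $\KHI^-(K_2)$ over $\C[U]$. Their argument does not extend to links, where a chain-level statement is called for \cite[Remark~11.2]{GZ}. They proposed a finitely generated free complex $\CLI^-(L)$, built from a hypercube of bypass maps and depending a priori on a framing and on other choices. For links in homology spheres, they conjectured that it is an invariant with homology $\KHI^-(L)$, that it is tensorial under connected sum, and that it satisfies an equivariant skein triangle \cite[Conjectures~1.3 and~13.4]{GZ}.

\subsection{Results}

All links are oriented and lie in closed, connected, oriented 3-manifolds. We make no assumption on the homology of the manifold or on the classes of the components. Our main result is the following.

\begin{thm}\label{thm:sum}
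Let $L_1\subset Y_1$ and $L_2\subset Y_2$ be links, each with a distinguished component whose variable is denoted $U$. Form the connected sum along these components. There is a homotopy equivalence
\[
\CLI^-(L_1\#L_2)\simeq \CLI^-(L_1)\otimes_{\C[U]}\CLI^-(L_2)
\]
over the polynomial ring in the variables of all components of $L_1\# L_2$.
\end{thm}

The next theorem justifies the notation.

\begin{thm}\label{thm:invariance}
The homotopy type of $\CLI^-(L)$ over $\C[U_1,\dots,U_\ell]$ is independent of the framing and of all other choices. Its homology is isomorphic to $\KHI^-(L)$ as a module.
\end{thm}

Bypass maps are only defined up to scalars. We fix the ratio of the positive and negative maps by requiring them to agree on a 3-ball. For links in homology spheres this normalization is immaterial (Remark~\ref{rem:scalars}), but in general it is needed. For example, $S^1\times\{pt\}\subset S^1\times S^2$ has $\KHI^-\cong\C[U]/(U-1)$, so rescaling $U$ in one of two such factors would kill the tensor product.

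Theorems~\ref{thm:sum} and~\ref{thm:invariance} recover \cite[Theorem~1.1]{GZ} and extend it to all knots; see Corollary~\ref{cor:kunneth}. We also obtain the skein triangle.

\begin{thm}\label{thm:skein}
Let $L_+,L_-,L_0\subset Y$ be an oriented skein triple in which $L_\pm$ have $\ell$ components. There is an exact triangle
\[
\CLI^-(L_+)\to \CLI^-(L_-)\to C\to \CLI^-(L_+)[1]
\]
in the derived category of $\C[U_1,\dots,U_\ell]$, where $C$ is as follows.
\begin{enumerate}
\item If both strands lie on the first component of $L_+$, then $C=\CLI^-(L_0)/(U_1-U_1')$, where $U_1$ and $U_1'$ belong to the two components into which it splits.
\item If the strands lie on the first and second components, then $C=\CLI^-(L_0)\oplus\CLI^-(L_0)[1]$, and both $U_1$ and $U_2$ act by the variable of the merged component.
\end{enumerate}
\end{thm}

Together these theorems prove the two conjectures above, with the module structure in \cite[Conjecture~1.3]{GZ} supplied by the free model, as suggested there. The Heegaard Floer prototypes are due to Ozsv\'ath and Szab\'o \cite{OSLinks,OSSkein}. Our complexes are $\Z/2$-graded, and each invariant is considered up to an overall shift. We do not treat Alexander gradings.

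\subsection{A gluing formula over the projective line}

The complex $\CLI^-(L)$ is one affine chart of a more symmetric object. A \emph{marked curve} on a balanced sutured manifold $M=(M,\gamma)$ is an oriented simple closed curve in $\partial M$ which meets $\gamma$ transversely in two points. Given disjoint marked curves $c_1,\dots,c_\ell$ and $\bn\in\Z^\ell$, let $M(\bn)$ be obtained by twisting the sutures $n_i$ times along $c_i$. There are two bypass maps $\phi_i^\pm$ which increase $n_i$ by one. Let $[x_i:y_i]$ be coordinates on the $i$th factor of $(\PP)^\ell$, and put $U_i=y_i/x_i$. All operations on sheaves are derived, and $\Delta$ denotes the diagonal in two specified factors.

\begin{thm}\label{thm:sheaf}
There is a $\Z/2$-graded complex of vector bundles $\cF(M)=\cF(M;c_1,\dots,c_\ell)$ on $(\PP)^\ell$, well defined up to quasi-isomorphism, with the following properties.
\begin{enumerate}
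\item $\cF(M(\bn))\simeq\cF(M)\otimes\cO(\bn)$.
\item There are isomorphisms $\SHI(M(\bn))\cong H^*(\cF(M)\otimes\cO(\bn))$, for all $\bn\in\Z^\ell$, under which $\phi_i^+$ and $\phi_i^-$ are nonzero multiples of $x_i$ and $y_i$.
\item Replacing $c_i$ by two parallel copies replaces $\cF(M)$ by $\Delta_*\cF(M)$.
\item The restriction of $\cF(M)$ to $U_i=1$ is the invariant of $M$ with a contact 2-handle attached along $c_i$. The restrictions to $x_i=0$ and $y_i=0$ are the invariants of the third terms in the bypass triangles of $\phi_i^+$ and $\phi_i^-$.
\end{enumerate}
\end{thm}

Let $A_1$ and $A_2$ be annular neighborhoods of $c_1$ and $c_2$. Gluing $A_1$ to $A_2$ gives a manifold $M^\natural$, whose sutures are specified in Section~\ref{sec:topology}. We mark it with $c_3,\dots,c_\ell$ and with parallel copies $c'$ and $c''$ of $c_1$, one on each side of $A_1$. Let $M_{+-}$ be obtained from $M$ by replacing the sutures in each $A_i$ by two boundary-parallel arcs, which cut off bigons of $R_+$ in $A_1$ and bigons of $R_-$ in $A_2$. Define $M_{-+}$ with the opposite signs, and mark both in the same way as $M^\natural$.

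\begin{thm}\label{thm:gluing}
For every balanced sutured manifold $M$ with disjoint marked curves $c_1,\dots,c_\ell$, $\ell\ge2$,
\[
\cF(M^\natural)\simeq \Delta_*\Delta^*\cF(M)\oplus\cF(M_{+-})\oplus\cF(M_{-+}),
\]
where $\Delta$ is the diagonal in the first two factors. One of the last two summands is supported over $(0,\infty)\in\PP\times\PP$, and the other over $(\infty,0)$.
\end{thm}

The proof has two ingredients. First, one surgery triangle and two bypass triangles relate $M^\natural$ to the cone of a single map $s$, supported near $A_1\cup A_2$. Second, such a map is determined on the chain level, compatibly with operations supported elsewhere, by its value on two solid tori. This forces $s$ to be the equation of the diagonal.

Several ideas come from earlier work. Moving an operation onto a glued-in solid torus is the method by which Li and Ye compare surgery and bypass maps on homology \cite[Proposition~4.1]{LYSurgery}. Ghosh and Zemke use an unknot summand, together with a parity argument, to compute the $U$-action \cite[Section~11]{GZ}. The description of a connected sum by contact handles appears in \cite{GLW}. The projective line is to be expected from Zarev's bordered sutured theory \cite{Zarev} and the Fukaya category of an annulus \cite{HKK}. Coherent hypercubes and their eigenspaces have been studied further by Ye \cite{Ye} and by Tang and Ye \cite{TY}, who also construct hypercubes mixing the two bypass maps. Following \cite{BLSY}, an isomorphism of sutured instanton and Heegaard Floer homology has been announced in \cite{Iso}. We do not use it. Our statements concern the instanton hypercube with its higher homotopies, which an isomorphism of homology groups does not by itself determine.

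\subsection{Organization}

Section~\ref{sec:background} collects the facts we use about sutured instanton homology. Section~\ref{sec:hypercubes} extends the hypercube construction to products of quivers. In Section~\ref{sec:sheaf} we define $\cF$ and compute it for solid tori. Theorems~\ref{thm:sheaf} and~\ref{thm:gluing} are proved in Section~\ref{sec:gluing}, and the theorems about links in Sections~\ref{sec:sums} and~\ref{sec:skein}.

\section{Background on sutured instanton homology}\label{sec:background}

In this section, we fix conventions and state the known results that we need.

\subsection{Closures}

Sutured manifolds are balanced. They may be disconnected, in which case $\chi(R_+)=\chi(R_-)$ is required only of the whole. We use the marked odd closures $(Y,R)$ of \cite[Section~9]{BSNat}. By \cite[Corollary~7.2]{KMSutures}, $\SHI(M)$ is the generalized $2g(R)$-eigenspace of the single operator $\mu=\mu(R)+\mu(pt)$ on the instanton homology of $Y$. At some intermediate stages we twist the bundle by a 1-cycle $\omega$ in the interior of $M$.

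\begin{itemize}
\item[(S1)] $\SHI(M)=0$, for any $\omega$, if $R_+$ or $R_-$ is compressible, or if $M$ is a disjoint union of two unbalanced pieces. In either case $R$ is homologous to a surface of smaller complexity, so this follows from \cite[Proposition~7.5]{KMSutures}. In particular, $\SHI(M)=0$ if a boundary torus carries a contractible suture.
\item[(S2)] $\SHI$ is one-dimensional for products, multiplicative under disjoint union, and unchanged by decomposition along product disks and horizontal surfaces \cite[Sections~6 and~7]{KMSutures}. It is two-dimensional for a solid torus with four longitudinal sutures \cite{KMAlex}. It is also two-dimensional for $S^2\times[0,1]$ with one suture on each side, where it equals $I^\#(S^1\times S^2)$; see \cite[Section~7]{Scaduto}.
\end{itemize}

Floer's exact triangle relates the three manifolds of a surgery triad. The core of the surgery solid torus must be added to $\omega$ in one of them, and we may choose which \cite[Section~2]{Scaduto}.

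A \emph{boundary twist} is a 4-dimensional 2-handle attached along a push-in of a non-separating curve $\beta\subset R_\pm$, with framing $-1$ relative to the boundary. We also allow the version in which $\beta$ is added to $\omega$ in the source. Both versions induce isomorphisms, since the third manifold in the triad has compressible $R_\pm$. Baldwin and Sivek identify the homologies of closures of equal genus, canonically up to scalars, by composing boundary twists of the first kind and their inverses \cite{BSNat}.

\subsection{Contact handles and bypasses}

We attach contact handles to $(-M,-\gamma)$, so that the maps of \cite{BSContact} act on $\SHI(M,\gamma)$. A contact 1-handle is a product handle, and can be absorbed into the closure.

A \emph{bypass triple} consists of three sets of sutures which agree outside a disk, inside which they are the three ways of joining six points by three parallel chords. The orientation orders the triple cyclically. The bypass map from one member to the next is given by a contact 1-handle followed by a contact 2-handle. Up to scalars, it depends only on the isotopy class of the attaching arc, and the maps for disjoint arcs commute \cite[Section~2]{LYHeegaard}.

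Let $c$ be a marked curve with annular neighborhood $A$. There are two bypass triples
\[
M\xrightarrow{\ \phi^\pm\ }M(1)\longrightarrow M^\pm\longrightarrow M
\]
supported in $A$. Here $M(n)=(M,\tau_c^n\gamma)$, and this fixes the handedness of the Dehn twist $\tau_c$. The sutures of $M^\pm$ in $A$ are the core and one boundary-parallel arc on each side. The two bigons have opposite signs, and the two possibilities give $M^+$ and $M^-$. We write $M/c$ for the result of attaching a contact 2-handle along $c$.

\begin{itemize}
\item[(S3)] The manifolds $M(-1)$, $M$, and $M/c$ with a contact 1-handle attached form a surgery triad, in this order, on a push-in of $c$. The second cobordism defines the contact 2-handle map \cite{BSContact}, \cite[Section~4]{LYSurgery}. If $c$ is the attaching curve of the 2-handle in a bypass, the first member of this triad is the third member of the bypass triple, with a contact 1-handle attached \cite[Section~4]{BSTrefoil}.
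\end{itemize}

Let $B$ be a ball with one suture and one marked curve. Let $O(-1)$ be the exterior of the unknot, with two Seifert longitudes as sutures and a meridian as marked curve. This defines $O(n)$ for all $n$. The manifolds $O=O(0)$ and $O^\pm$ are products, and $O(n)/c=B$. We mark $O^\pm$ and $O(n)/c$ by parallel copies of $c$.

\begin{itemize}
\item[(S4)] For $n\ge-1$, $\SHI(O(n))$ has dimension $n+1$. These spaces have gradings in which $\phi^+$ has degree $0$ and $\phi^-$ has degree $-1$ \cite[Sections~4 and~5]{Li}.
\end{itemize}

\section{Hypercubes over quivers}\label{sec:hypercubes}

In this section, we organize the usual hypercube construction so that it allows parallel edges.

\subsection{Algebra}

Let $Q=Q_1\times\dots\times Q_k$ be a product of finite connected quivers, viewed as a cube complex, and let $\C Q$ be the tensor product of the path algebras. Write $\D(Q)$ for the derived category of $\Z/2$-graded dg $\C Q$-modules with finite-dimensional homology.

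Suppose that each cube of $Q$ carries a hypercube of chain complexes \cite[Section~6.1]{GZ}, compatibly with faces. This determines an object
\[
\bigoplus_\sigma \C Q\,e_{t(\sigma)}\otimes C_{i(\sigma)}[\dim\sigma]
\]
of $\D(Q)$. Here $\sigma$ runs over the cubes, $i(\sigma)$ and $t(\sigma)$ are the initial and terminal vertices, $e_v$ is the idempotent at $v$, and the differential consists of the hypercube maps and multiplication by arrows. By homological perturbation, every object arises in this way with zero differential on each $C_v$.

A morphism in $\D(Q)$ is invertible if it is a quasi-isomorphism at every vertex. An object of $\D(Q\times(\bullet\to\bullet))$ gives a morphism in $\D(Q)$. If certain arrows of $Q_i$ act by quasi-isomorphisms, the object comes from the localization of $\C Q_i$ at these arrows. We may therefore compose zigzags in which they are traversed backwards.

\begin{lem}\label{lem:formal}
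Suppose that the homology $H$ of $E\in\D(Q)$ lies in one parity, and that $\Ext^j_{\C Q}(H,H)=0$ for all odd $j\ge3$. Then $E\cong H$.
\end{lem}

\begin{proof}
Transfer the module structure to an $A_\infty$-module structure on $H$. By parity, $m_n=0$ for odd $n$. The first nonzero $m_n$ with $n\ge4$ is a cocycle representing a class in $\Ext^{n-1}(H,H)=0$, so it can be removed by an $A_\infty$-isomorphism. Continue by induction on $n$.
\end{proof}

Note that $\C Q$ has global dimension at most $k$.

\subsection{Local diagrams}

A \emph{patch} is a compact codimension zero submanifold $N$ of a sutured manifold $M$. Its \emph{frontier} is the closure of $\partial N\setminus\partial M$. We require either that $N$ lie in the interior, or that $N\cap\partial M$ have nonempty boundary, every circle of which meets $\gamma$. A \emph{local morphism} between patches with the same frontier is a sequence of the following moves:
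\begin{enumerate}
\item a diffeomorphism relative to the frontier, covered by a bundle isomorphism, or the attachment or deletion of a contact 1-handle;
\item the attachment of a 4-dimensional 2-handle along an interior knot;
\item the inverse of a boundary twist.
\end{enumerate}
Contact 2-handles and bypasses are examples.

\begin{define}
A \emph{local diagram} over a connected quiver consists of patches $N_v$, all with the same sutured boundary, and for each edge a zigzag of 2-handle cobordisms relative to this boundary. The backward arrows must be boundary twists. A \emph{diagram} $\bM$ over $Q_1\times\dots\times Q_k$ is a sutured manifold with local diagrams over the $Q_i$ inserted in disjoint patches. We write $\bM[\bX]$ for the result of inserting a further local diagram $\bX$.
\end{define}

\begin{lem}\label{lem:rigid}
Label the vertices of a finite connected quiver by patches and its edges by local morphisms. After product pieces are attached to the patches, this labeling is realized by a local diagram which induces the same maps on $\SHI$, up to scalars.
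\end{lem}

\begin{proof}
For interior patches there is nothing to prove. Otherwise, fix a collection $\zeta$ of arcs pairing the incoming with the outgoing endpoints of the sutures. For each patch $N$ which occurs, including the intermediate ones, choose a connected oriented surface $T$ with boundary $(\gamma\cap N)\cup\zeta$. Glue $T\times[-1,1]$ to $N$ along a neighborhood of $\gamma\cap N$. The result has sutures $\zeta$, and its surfaces $R_\pm$ are connected, with boundary independent of $N$. The moves preserve $\chi(R_+)-\chi(R_-)$. We can therefore choose the genera of the surfaces $T$ so that each of $R_\pm$ has a fixed genus, at least two. Now identify all of the boundaries arbitrarily.

A connected oriented surface is determined by its boundary and genus, so a move of type (1) becomes a diffeomorphism relative to the frontier. Its restriction to $R_\pm$ is a product of positive and negative Dehn twists along non-separating curves. Each factor is realized by a boundary twist or its inverse, and the resulting zigzag induces the Baldwin--Sivek identification. The other moves already have the required form.
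\end{proof}

If a connected subquiver is already labeled by a local diagram, we may retain that diagram by using the same $T$ and the same boundary identification throughout it.

To fix signs, choose a connected 3-manifold $H$ with $\partial H=\partial N_v$, carrying a bundle which is odd on some closed surface. A local diagram gives cobordisms between the closed manifolds $N_v\cup-H$. We call it \emph{even} if their mod 2 degrees sum to zero around every cycle of the quiver. An \emph{orientation} is a choice of homology orientations for these cobordisms. From now on, local diagrams are even and oriented. Step~2 below shows that evenness can be tested in any ambient manifold.

\subsection{The invariant of a diagram}

\begin{prop}\label{prop:Z}
A diagram $\bM$ over $Q$ determines an object $Z(\bM)\in\D(Q)$, up to isomorphism and shift, with the following properties.
\begin{itemize}
\item[(Z1)] The homology at a vertex is $\SHI$, and the edges act by the cobordism maps. The construction commutes with restriction to subquivers. It also commutes with restriction from $Q_1\times Q_2$ to a connected subgraph of its 1-skeleton, viewed as a local diagram on the union of the two patches.
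\item[(Z2)] $Z(\bM)$ is unchanged if the same product piece is attached at every vertex.
\item[(Z3)] $Z(\bM\sqcup\bM')\cong Z(\bM)\boxtimes Z(\bM')$ in $\D(Q\times Q')$.
\item[(Z4)] Let $\bM_0,\bM_1,\bM_2$ be a surgery triad on a knot disjoint from the patches, with bundles as in Floer's triangle. The cobordism morphism $Z(\bM_i)\to Z(\bM_{i+1})$ has cone $Z(\bM_{i+2})$, with indices modulo $3$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: hypercubes.} Subdivide the edges so that each is a single cobordism. All vertices have the same sutured boundary, so we may close them up in the same way. A cube of dimension $d$ gives a cobordism which is a product outside $d$ disjoint regions. Varying the relative heights of these regions gives a permutohedron of broken metrics. Choose metrics and regular perturbations by induction on $d$, extending those prescribed on the faces. There are no reducibles, and counting isolated instantons gives compatible hypercubes. This is the construction of \cite[Sections~3.9 and~6]{KMUnknot} and \cite[Section~6]{Scaduto}; see also \cite{Ye}.

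The construction uses only that the supports are disjoint. We may therefore add further directions given by other cobordisms between admissible manifolds, possibly with extra incoming ends into which fixed Floer cycles are inserted. Adding a direction given by the product cobordism shows independence of metrics and perturbations.

\emph{Step 2: signs.} For each patch, add a direction given by $H\times[0,1]$, viewed as a cobordism from a collar of $\partial N_v$ to $H\sqcup-H$. At the far end of these new directions, we have the disjoint union of the closed diagrams $N_v\cup-H$ and a fixed manifold. There we grade the factors so that all edges are even, and use product orientations. The degrees of the edges form a 1-cocycle on the enlarged cube complex. Since composition of homology orientations is associative, the signs by which the two orientations of each square differ form a 2-cocycle. The enlarged complex deformation retracts to its far end. Hence the gradings and orientations extend so that all edges are even and all squares commute, uniquely up to signs at the vertices.

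This rule involves only thin collars of the patches, so it is compatible with adding and forgetting directions. Nested patches can be split off simultaneously, so it is also compatible with (Z1), where the union of two patches has the induced orientation.

\emph{Step 3: eigenspaces.} The operator $\mu$ is given by a cobordism supported near $R$, with a fixed cycle inserted at an extra end $S^1\times R$ \cite[Remark~2.2]{GZ}. Add it as a direction whose quiver is a single loop, oriented so that filling in $D^2\times R$ gives the product orientation. We obtain a dg module over $\C Q\otimes\C[\mu]$. Its localization at the ideal $(\mu-2g(R))$ is a direct summand, with homology $\SHI$ at each vertex. Boundary twists act invertibly on this summand, so we may compose the zigzags. This defines $Z(\bM)$, and (Z1) holds by construction.

\emph{Step 4: closures.} Any two closures are related by a zigzag of 2-handle and excision cobordisms, which are products over the sutured manifold and induce isomorphisms of the relevant eigenspaces \cite[Section~7.4]{KMSutures}, \cite[Section~9]{BSNat}. They do not depend on the interior of the sutured manifold. Add one of them as a direction, and compose the resulting morphism with the inclusion of one summand and the projection to the other. The composite is a quasi-isomorphism at every vertex. Thus $Z(\bM)$ is independent of the closure, and (Z2) follows.

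\emph{Step 5: disjoint unions.} On a disjoint union of two closures, use the data pulled back from the two sides. If a cube has positive dimension on both sides, the map from its open permutohedron to the product of the two smaller ones has one-dimensional fibers, so there are no isolated instantons. We therefore obtain the tensor product. Choose the two closures with the same surface $R$, so that the two sutured manifolds lie over disjoint parts of it. Cutting along $R$ and regluing gives a closure of the disjoint union. The excision cobordism induces an isomorphism of eigenspaces \cite[Theorem~7.7]{KMSutures}, and (Z3) follows as in Step~4.

\emph{Step 6: triangles.} Scaduto \cite[Section~5]{Scaduto} constructs a quasi-isomorphism from the cone of one map in the triad to the third complex. Its components are the next cobordism map and a null-homotopy of the composite. The latter comes from stretching along a 3-sphere which splits off $\overline{\mathbb{CP}}{}^2$ with an odd bundle. At the broken metric the relevant moduli spaces are empty for index reasons, in families as well. As in \cite[Section~6]{Scaduto}, run this construction together with the cubes of $Q$ and the loop $\mu$, whose supports miss the knot. The result is a morphism which is a quasi-isomorphism at every vertex. Localizing gives (Z4).
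\end{proof}

Curves and arcs in the boundary of a diagram are always assumed to miss its patches.

\begin{lem}\label{lem:triangles}
Let $c$ be a marked curve on a diagram $\bM$.
\begin{enumerate}
\item There is a local morphism which adds a push-in of $c$ to $\omega$ and induces an isomorphism on $Z$.
\item There is a local morphism $\bM(-1)\to\bM$ with cone $Z(\bM/c)$. The contact 2-handle morphism $\bM\to\bM/c$ has cone $Z(\bM(-1))$.
\item The cone of a bypass morphism is $Z$ of the third member of the triple.
\end{enumerate}
\end{lem}

\begin{proof}
Attach a contact 1-handle next to the two points of $c\cap\gamma$. The arcs $c\cap R_\pm$ close up over it to curves $\beta_\pm\subset R_\pm$, and $c$ is homologous to $\beta_++\beta_-$. After attaching further 1-handles nearby, we may assume that these curves are non-separating in the patch. Each can then be added to $\omega$ by one version of the boundary twist followed by the inverse of the other. This proves (1). For (2), apply (Z4) to the triad of (S3), placing the extra core circle in $\bM(-1)$. There it is isotopic to $c$, so (1) applies. Part (3) follows from (2) and (S3).
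\end{proof}

\section{Bypass maps and the projective line}\label{sec:sheaf}

In this section, we define $\cF$ and carry out the model computations.

\subsection{The definition}

Let $K$ be the Kronecker quiver $0\rightrightarrows1$. Using Lemma~\ref{lem:rigid}, realize $\phi^+$ and $\phi^-$ by a local diagram $\bK$ over $K$, on a collar of the standard annulus $A$. By (S1), $\SHI(B^\pm)=0$. So on $B$ both edges are isomorphisms between one-dimensional spaces. It follows that $\bK$ is even. We \emph{normalize} $\bK$ by rescaling the arrow $\phi^-$ so that $\phi^+=\phi^-$ on $B$. Fix one normalized $\bK$. Similarly, let $\bK_N$ be a local diagram over $0\rightrightarrows1\rightrightarrows\cdots\rightrightarrows N$ which realizes the successive bypass maps. It is even for the same reason.

Beilinson's equivalence \cite{Beilinson} sends a complex $\cF$ on $\PP$ to the representation $x,y\colon R\Gamma(\cF)\rightrightarrows R\Gamma(\cF(1))$. Its inverse sends $\phi^+,\phi^-\colon C_0\rightrightarrows C_1$ to
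\begin{equation}\label{eq:beilinson}
\Cone\big(\phi^-\otimes x-\phi^+\otimes y\colon C_0\otimes\cO(-2)\to C_1\otimes\cO(-1)\big).
\end{equation}
Both functors are given by bimodules, so they can be applied in any factor of a product of quivers, and to $\Z/2$-graded complexes.

\begin{define}
Let $\bM$ be a diagram over $Q$ with disjoint marked curves $c_1,\dots,c_\ell$. Insert $\bK$ at each $c_i$. We define $\cF(\bM;c_1,\dots,c_\ell)$ to be the complex of $\cO\otimes\C Q$-modules on $(\PP)^\ell$ which corresponds to $Z(\bM[\bK,\dots,\bK])$.
\end{define}

By (Z1) and (Z2), forgetting a marked curve corresponds to pushing forward along the projection which forgets its factor.

For a framed link $L$, let $E(L)$ be the exterior, with two framing curves as sutures on each torus and an oriented meridian as marked curve. We define $\CLI^-(L)$ to be the restriction of $\cF(E(L))$ to the chart $x_1\cdots x_\ell\ne0$. By \eqref{eq:beilinson}, it is the free complex
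\[
\bigoplus_{\varepsilon\in\{0,1\}^\ell}\SHI\big(E(L)(\varepsilon)\big)\otimes\C[U_1,\dots,U_\ell],
\]
whose length one maps are $\phi_i^--U_i\phi_i^+$ and whose longer maps are the correspondingly weighted homotopies. This is the complex described in \cite[Section~13.1]{GZ}, with the scalars now specified.

\subsection{Solid tori}

\begin{lem}\label{lem:models}
\leavevmode
\begin{enumerate}
\item $\cF(B)$, $\cF(O^+)$ and $\cF(O^-)$ are the skyscraper sheaves at $x=y$, at $x=0$ and at $y=0$.
\item Let $n\ge0$, and mark $O(n)$ with $k\le3$ parallel curves. Then $\cF\simeq\delta_*\cO(n)$, where $\delta\colon\PP\to(\PP)^k$ is the small diagonal. This holds even if different normalized choices of $\bK$ are used at the different curves.
\item Insert $\bK_N$ in $O$ at a curve parallel to $c$. Then $\cF(O[\bK_N];c)$ is the diagram $\cO\rightrightarrows\cO(1)\rightrightarrows\cdots\rightrightarrows\cO(N)$, whose arrows are nonzero multiples of $x$ and $y$.
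\end{enumerate}
\end{lem}

\begin{proof}
In (1), both vertices are one-dimensional, and the claim for $B$ is the normalization. Two boundary-parallel arcs on opposite sides of a marked curve join to form a contractible circle if their bigons have the same sign. Otherwise they form a circle parallel to the marked curve. Hence $(O^+)^-$ has a contractible suture, while $(O^+)^+$ has four longitudinal sutures. By (S1) and (S2), $\phi^-$ is invertible and $\phi^+=0$ on $O^+$. The case of $O^-$ is symmetric.

By (S4) and the bypass triangles, the maps $\phi^\pm\colon\SHI(O(n))\to\SHI(O(n+1))$ are injective for $n\ge0$. Rescale them inductively so that they commute. The monomials of degree $n$ in $\phi^\pm$, applied to a generator of $\SHI(O)$, are nonzero and have distinct gradings, so they form a basis. Thus
\[
\bigoplus_{n\ge0}\SHI(O(n))\cong\C[x,y],\qquad \phi^+=x,\quad\phi^-=y.
\]
Since $\phi^+$ and $\phi^-$ have the same parity, each summand lies in one parity.

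Consider the diagrams in (2) and (3) on homology. Identify each vertex with some $O(m)$ by an isotopy supported in one annulus containing all the marked curves. Bypass arcs of a given sign at different curves are isotopic in this annulus, so every edge is a nonzero multiple of $x$ or $y$. The squares commute, so these multiples form a $\C^\times$-valued 1-cocycle on a product of graphs. After rescaling at the vertices, it is a product of cocycles pulled back from the factors. We may thus assume that the $i$th Kronecker factor acts by $x$ and $\lambda_iy$. By rescaling $y$, we may assume $\lambda_1=1$.

In (2), we then have $\phi_1^+\phi_i^-=\lambda_i\phi_1^-\phi_i^+$ on $\SHI(O(n))$ for $i>1$. A contact 2-handle along one more parallel curve gives a morphism to the corresponding diagram on $B$. It is surjective at the initial vertex, by Lemma~\ref{lem:triangles}(2) and (S4). On $B$, the normalization and the commutativity of the squares show that $\phi_1^+\phi_i^-=\phi_1^-\phi_i^+\ne0$. Hence $\lambda_i=1$.

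This proves (2) and (3) on homology, and it remains to apply Lemma~\ref{lem:formal}. With at most two factors, all the relevant $\Ext$ groups vanish. With three factors, the only one to consider is $\Ext^3(\delta_*\cO(n),\delta_*\cO(n))$. It is Serre dual to $H^0(\PP,\cO(-6))=0$.
\end{proof}

\section{Gluing along annuli}\label{sec:gluing}

In this section, we prove Theorems~\ref{thm:sheaf} and~\ref{thm:gluing}.

\subsection{Three exact triangles}\label{sec:topology}

Let $c_1$ and $c_2$ be disjoint marked curves on $M$. Each is crossed positively by $\gamma$ at exactly one point. Attach a contact 1-handle at these two points, and call the result $(M',\gamma_0)$. The annuli $A_1$, $A_2$ and the handle form a four-holed sphere, in which the sutures are four arcs joining the holes in a cycle. Let $e$ be the curve in this sphere which separates the two arcs running over the handle. It meets each of the other two arcs once, so it is a marked curve. Attaching a 2-handle along $e$ has the effect of gluing $A_1$ to $A_2$, matching the orientations of $c_1$ and $c_2$.

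Let $P$ be the pair of pants bounded by $e$ which contains the left boundary of $A_1$. Identify $P$ with a disk in $\C$ with two small holes centered at $\pm1$. We do this so that $\gamma_0$ meets $P$ in the real axis, and the belt circle of the 1-handle meets $P$ in the imaginary axis. Let $\sigma$ be the diffeomorphism of $P$, fixed near $e$, which exchanges the holes by moving their centers through a half turn while the holes themselves move by translation. Write $\tau=\tau_{c_1}\tau_{c_2}$ for the product of the twists about the two holes, which commutes with $\sigma$. We choose the direction of the half turn so that
\begin{equation}\label{eq:sigma}
\sigma^2=\tau_e\tau^{-1}.
\end{equation}
Let $\gamma_j$ be obtained from $\gamma_0$ by applying $\sigma^j$ inside $P$. We define
\[
M^\natural=(M',\gamma_1)/e.
\]
Its sutures cross each of the two new boundary annuli in two spanning arcs.

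\begin{lem}\label{lem:pants}
There are bypass triples $(\gamma_1,\gamma_0,\eta)$ and $(\gamma_0,\gamma_{-1},\eta')$, in this cyclic order. The manifolds $(M',\eta)$ and $(M',\eta')$ are, in some order, $M_{+-}$ and $M_{-+}$ with a contact 1-handle attached.
\end{lem}

\begin{proof}
Move the holes by translation through a quarter turn, to $\pm i$. Take a disk between them, with six boundary points $l,t_1,t_2,r,b_2,b_1$ in clockwise order, starting from the left. Outside this disk, join $l$ and $r$ horizontally to $e$. Join $t_1$ and $t_2$ to the left and right sides of the upper hole, and join $b_1$ and $b_2$ to those of the lower hole. The matchings
\[
\{lt_1,\ t_2b_1,\ b_2r\},\qquad \{lb_1,\ b_2t_1,\ t_2r\},\qquad\{t_1t_2,\ lr,\ b_1b_2\}
\]
form a bypass triple. The first two are the images of the real axis under the two opposite quarter turns. Undoing one quarter turn or the other therefore gives triples $\{\gamma_1,\gamma_0,\eta\}$ and $\{\gamma_0,\gamma_{-1},\eta'\}$.

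Inside $P$, each of $\eta$ and $\eta'$ consists of a boundary-parallel arc at each hole and one long arc. The long arc passes above one hole and below the other, and $\eta$ and $\eta'$ realize the two possibilities. It meets the imaginary axis once, so the cocore of the 1-handle is still a product disk. Cutting along this disk leaves two boundary-parallel arcs and no closed curve in each $A_i$. The holes lie on opposite sides of the long arc, so we obtain $M_{+-}$ and $M_{-+}$.

To find the cyclic order, cap off $e$ by a disk containing one arc. Then $P$ becomes an annulus, with core $c$, say, and each triple becomes one of the two standard triples of Section~\ref{sec:background}. Thus $\gamma_{j+1}=\tau_c^{\pm1}\gamma_j$ there, with a sign independent of $j$. Equation~\eqref{eq:sigma} becomes $\sigma^2=\tau_c^{-2}$, so the sign is negative. The bypass therefore goes from $\gamma_{j+1}$ to $\gamma_j$.
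\end{proof}

By \eqref{eq:sigma}, $\tau_e\gamma_{-1}=\tau\gamma_1$. Define a local morphism $s\colon M\to M(1,1)$, on a collar of $A_1\cup A_2$, by attaching the 1-handle, applying
\[
(M',\gamma_0)\longrightarrow(M',\gamma_{-1})\longrightarrow(M',\tau\gamma_1)\longrightarrow(M',\tau\gamma_0),
\]
and deleting the 1-handle. The outer arrows are bypasses, and the middle arrow is the morphism of Lemma~\ref{lem:triangles}(2) for $e$. Lemmas~\ref{lem:triangles} and~\ref{lem:pants} identify the three cones, so the octahedral axiom gives the following.

\begin{lem}\label{lem:cone}
For any diagram $\bM$ over $Q$, the cone of $s\colon Z(\bM)\to Z(\bM(1,1))$ is an iterated extension in $\D(Q)$ of $Z(\bM_{+-})$, $Z(\bM(1,1)^\natural)$ and $Z(\bM_{-+})$. \qed
\end{lem}

If $\bM$ is a disjoint union of two balanced pieces, one containing $c_1$ and the other $c_2$, then the two terms $Z(\bM_{\pm\mp})$ vanish by (S1).

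We will also use the pair of local morphisms
\begin{equation}\label{eq:roof}
M\longleftarrow(M',\gamma_1)\longrightarrow M^\natural
\end{equation}
given by the bypass and the contact 2-handle.

\begin{lem}\label{lem:unit}
Let $c_1$ be a marked curve on $M$, and let $c_2$ be the marked curve of $O(n)$.
\begin{enumerate}
\item For $M\sqcup O(n)$, the left arrow of \eqref{eq:roof} induces an isomorphism. If $n=0$, so does the right arrow.
\item There is a diffeomorphism $(M\sqcup O(n))^\natural\cong M(n)$ which is the identity away from $A_1$ and takes parallel copies of $c_2$ to parallel copies of $c_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The third terms in Lemma~\ref{lem:pants} vanish, so the left arrow is invertible. The cone of the right arrow is the invariant of the sutures $\tau_e^{-1}\gamma_1=\tau^{-1}\gamma_{-1}$. By the same lemma, its homology is $\SHI(M(-1)\sqcup O(n-1))$, which vanishes for $n=0$.

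For (2), we are gluing on a solid torus along a longitudinal annulus. This replaces $A_1$ by another annulus with two spanning arcs. The result is $M(n+k)$ for an integer $k$ independent of $M$ and $n$. By (1), $\SHI(O(m+k))\cong\SHI(O(m))$ for all $m$, so $k=0$ by (S4).
\end{proof}

\subsection{The equation of the diagonal}

\begin{prop}\label{prop:diagonal}
Let $\bM$ be a diagram over $Q$ with disjoint marked curves $c_1$ and $c_2$. Then
\[
R\Gamma\big(\PP,\ \Delta^*\cF(\bM;c_1,c_2)\otimes\cO(2)\big)
\]
is an iterated extension in $\D(Q)$ of $Z(\bM_{+-})$, $Z(\bM(1,1)^\natural)$ and $Z(\bM_{-+})$.
\end{prop}

\begin{proof}
Let $Q'$ be the quiver with vertices $00$, $10$, $11$ and five arrows
\[
\phi_1^\pm\colon00\to10,\qquad\phi_2^\pm\colon10\to11,\qquad s\colon00\to11.
\]
By Lemma~\ref{lem:rigid}, there is a local diagram $\bX$ over $Q'$, on a collar of two standard annuli, which realizes $s$ and whose other four edges come from $\bK\times\bK$.

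First insert $\bX$ in $O\sqcup O$. Then $s$ is a map $\C\to\C^2\otimes\C^2$. By Lemmas~\ref{lem:cone} and~\ref{lem:unit}, its cone has homology $\SHI(O(2))\cong\C^3$, so $s\neq0$. The target lies in one parity, which shows that $\bX$ is even. The four composites $\phi_2^\pm\phi_1^\pm$ give a basis of the target. Hence there is a nonzero form $a\in H^0(\cO(1,1))$ such that
\begin{equation}\label{eq:relation}
s=a(\phi_1^+,\phi_1^-;\phi_2^+,\phi_2^-)
\end{equation}
on the homology of $(O\sqcup O)[\bX]$.

We claim that \eqref{eq:relation} holds for every $\bM$, as an equality of morphisms in $\D(Q)$. Start with $\bM\sqcup(O\sqcup O)[\bX]$, and choose a further parallel marked curve on each copy of $O$. Glue these curves to $c_1$ and $c_2$, one after the other. By Lemma~\ref{lem:unit}(2), the result is $\bM[\bX]$. For each gluing, \eqref{eq:roof} is supported away from all the patches, so it gives two morphisms in $\D(Q\times Q')$. At each vertex, the solid torus being attached is, up to product pieces, a separate copy of $O$ or $O(1)$. Over $00$ it is a copy of $O$. By Lemma~\ref{lem:unit}(1), the left arrows are isomorphisms, and the right arrows are isomorphisms over $00$. Using (Z3), we obtain a morphism
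\[
j\colon Z(\bM)\boxtimes Z((O\sqcup O)[\bX])\longrightarrow Z(\bM[\bX])
\]
whose component $j_{00}$ is an isomorphism in $\D(Q)$.

Let $\rho\in\C Q'$ be the difference of the two sides of \eqref{eq:relation}. On the source of $j$, it acts as the identity tensored with a map of complexes of vector spaces which vanishes on homology. Such a map is null-homotopic. Therefore $\rho\circ j_{00}=j_{11}\circ\rho=0$, and so $\rho=0$ on the target. This proves the claim.

Next we determine $a$. Let $V$ be one of $B$, $O^+$ and $O^-$, so that $\cF(V)$ is a skyscraper at a point $p$. Twisting along the marked curve does not change $V$. If $a(p,p)\ne0$, then $s$ is invertible on $V\sqcup V$, and Lemma~\ref{lem:cone} gives $\SHI((V\sqcup V)^\natural)=0$. But by Lemma~\ref{lem:unit}(2), this manifold is $B/c=S^2\times[0,1]$ or a solid torus with four longitudinal sutures, which contradicts (S2). Thus $a$ vanishes at three distinct points of the diagonal. Its restriction to the diagonal has degree two, so $a$ is a nonzero multiple of $x_1y_2-y_1x_2$.

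By (Z1), the cone of $s$ is now the cone of
\[
x_1y_2-y_1x_2\colon R\Gamma(\cF)\to R\Gamma(\cF\otimes\cO(1,1)),\qquad\cF=\cF(\bM;c_1,c_2).
\]
This is $R\Gamma(\Delta^*\cF\otimes\cO(2))$, and Lemma~\ref{lem:cone} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sheaf}}

Let $c$ be a marked curve on a diagram $\bM$. The diagram is arbitrary, so it may already contain local diagrams at the other marked curves. Let $\bX$ be a local diagram on the standard annulus, or several such placed side by side. Insert it in $O(n)$ at a parallel copy of the marked curve, and apply Proposition~\ref{prop:diagonal} to $\bM\sqcup O(n)[\bX]$. The two extra terms vanish. By (Z3) and Lemma~\ref{lem:unit}(2),
\begin{equation}\label{eq:insert1}
Z\big(\bM(n+2)[\bX]\big)\cong R\Gamma\big(\PP,\ \cF(\bM;c)\otimes\cF(O(n)[\bX];c)\otimes\cO(2)\big).
\end{equation}
Take $\bX=\bK$. Lemma~\ref{lem:models}(2) gives $\cF(\bM(n+2);c)\simeq\cF(\bM;c)\otimes\cO(n+2)$ for $n\ge0$. Comparing the case $n=1$ for $\bM$ with the case $n=0$ for $\bM(1)$, we get $\cF(\bM(1);c)\simeq\cF(\bM;c)\otimes\cO(1)$. This proves (1). Equation~\eqref{eq:insert1}, applied to $\bM(-2)$ with $n=0$, now becomes
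\begin{equation}\label{eq:insert}
Z(\bM[\bX])\cong R\Gamma\big(\PP,\ \cF(\bM;c)\otimes\cF(O[\bX];c)\big).
\end{equation}

The remaining statements follow by choosing $\bX$ and applying Lemma~\ref{lem:models}. Taking $\bX$ to be another normalized choice of $\bK$ shows that $\cF$ does not depend on that choice. All other choices were dealt with in Proposition~\ref{prop:Z}. Taking two copies of $\bK$ gives (3). Taking the one-vertex diagrams which replace $O$ by $O/c=B$ or by $O^\pm$ gives (4).

Finally, take $\bX=\bK_{2N}$ at each marked curve of $M(-N,\dots,-N)$ in turn. This gives isomorphisms as in (2) for all $\bn\in[-N,N]^\ell$. The set $I_N$ of such families is a torsor over the linear algebraic group of families of automorphisms which commute with each map $x_i$ and $y_i$ up to a nonzero scalar. The images of $I_{N'}$ in $I_N$, for $N'\ge N$, form a descending chain of cosets of closed subgroups, so they stabilize. Hence $\varprojlim I_N$ is nonempty, which proves (2). \qed

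\subsection{Proof of Theorem~\ref{thm:gluing}}

We first locate the support of $\cF(M_{+-})$. Let $\beta\subset R_-$ be the core of $A_1$, and let $M_\beta$ be obtained from $M_{+-}$ by adding two sutures parallel to $\beta$. We claim that
\begin{equation}\label{eq:double}
\dim\SHI(M_\beta)=2\dim\SHI(M_{+-}).
\end{equation}
Push in the original surface $R_-$ and the new annulus of $R_+$. Their union is a horizontal surface, which decomposes $M_\beta$ into $M_{+-}$, a product, and $R_-\times[0,1]$ with the two extra sutures. There is a suture arc on each side of $\beta$ in $A_1$, so every component of $R_-\setminus\beta$ meets $\partial R_-$. Product disks therefore reduce the last piece to a solid torus with four longitudinal sutures, together with products. Now \eqref{eq:double} follows from (S2).

Twisting along $c'$ or $c''$ does not change $M_{+-}$. Apply the rule for joining bigons from the proof of Lemma~\ref{lem:models}. For one sign of the bypass at $c'$, and for the opposite sign at $c''$, the third member of the triple is $M_\beta$. By \eqref{eq:double} and exactness, these two bypass maps vanish. The same holds after any twisting along the marked curves. The cohomology of a complex over a standard affine chart is the direct limit of the cohomologies of its twists, under multiplication by the coordinates defining the chart. By Theorem~\ref{thm:sheaf}(2), $\cF(M_{+-})$ is therefore supported over one of $(0,\infty)$ and $(\infty,0)$. For $M_{-+}$ the signs are reversed, so we get the other point.

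Now insert $\bK$ in $M(-1,-1)$ at $c',c'',c_3,\dots,c_\ell$, and apply Proposition~\ref{prop:diagonal}. By Theorem~\ref{thm:sheaf}(3), marking the three parallel curves $c',c_1,c''$ pushes $\cF$ forward along their small diagonal. Together with Theorem~\ref{thm:sheaf}(1), this shows that $\Delta_*\Delta^*\cF(M)$ is an iterated extension of $\cF(M_{+-})$, $\cF(M^\natural)$ and $\cF(M_{-+})$.

The diagonal, $(0,\infty)$ and $(\infty,0)$ are disjoint closed subsets of $\PP\times\PP$. The complex $\cF(M^\natural)$ is supported over their union, so it splits into three summands. Near each of the three sets, two of the other three complexes vanish, and the extension identifies the summand with the remaining one, up to shift. \qed

\section{Connected sums of links}\label{sec:sums}

We now specialize to link exteriors. A quasi-isomorphism of finitely generated free $\Z/2$-graded complexes over a polynomial ring is a homotopy equivalence, since the ring has finite global dimension. It is therefore enough to work in the derived category.

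\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
By Theorem~\ref{thm:sheaf}, $\cF(E(L))$ is an invariant of the framed link. Changing the framing tensors it with a line bundle, which is trivial on the chart $x_1\cdots x_\ell\neq0$. The cohomology of $\cF$ over this chart is $\varinjlim H^*(\cF\otimes\cO(\bn))$, where the limit is taken along the $x_i$ and $U_i$ acts by $y_i$. By Theorem~\ref{thm:sheaf}(2), the $x_i$ and $y_i$ are commuting representatives of the bypass maps, so this limit is $\KHI^-(L)$.
\end{proof}

\begin{rem}\label{rem:scalars}
Other commuting representatives of the bypass maps change the limit only by rescaling the $U_i$. Indeed, if the limit is nonzero, then all composites of positive maps are nonzero for large $\bn$. The scalars on the positive maps then form a coboundary and can be removed. If $U_i$ is nonzero, commutativity then forces the scalar on $\phi_i^-$ to be eventually constant. For links in homology spheres, rescaling does not change the isomorphism type \cite[Lemma~4.8]{GZ}. The example in the introduction follows from Lemma~\ref{lem:models}(1), since the exterior of $S^1\times\{pt\}$ is $B$ with a contact 1-handle attached.
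\end{rem}

For a framed link, put $\cL(L)=\cF(E(L)(1,\dots,1))$, so that the zero-framed unknot has $\cL=\cO$. Theorem~\ref{thm:sum} is the restriction of the following result to the affine chart.

\begin{thm}
Let $L_1$ and $L_2$ be framed links, and give $L_1\#L_2$ the sum framing. Then
\[
\cL(L_1\#L_2)\simeq\Delta^*\big(\cL(L_1)\boxtimes\cL(L_2)\big),
\]
where $\Delta$ is the diagonal in the factors of the distinguished components.
\end{thm}

\begin{proof}
Let $M=E(L_1)(1,\dots,1)\sqcup E(L_2)(1,\dots,1)$, and let $c_1$ and $c_2$ be the distinguished meridians. Then $M^\natural$ is the exterior of $L_1\#L_2$. Its sutures differ from those of $E(L_1\#L_2)(1,\dots,1)$ by a number of meridional twists which is independent of the links. This number is zero, because $(O\sqcup O)^\natural=O$. By (S1), $\cF(M_{\pm\mp})=0$. Apply Theorem~\ref{thm:gluing} and (Z3), and forget the marked curve $c''$.
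\end{proof}

\begin{cor}\label{cor:kunneth}
For arbitrary links there is a short exact sequence
\[
0\to\KHI^-(L_1)\otimes_{\C[U]}\KHI^-(L_2)\to\KHI^-(L_1\#L_2)\to\Tor_1^{\C[U]}\big(\KHI^-(L_1),\KHI^-(L_2)\big)\to0,
\]
equivariant in all variables. For arbitrary knots, $\KHI^-(K_1\#K_2)$ is the homology of the derived tensor product of $\KHI^-(K_1)$ and $\KHI^-(K_2)$ over $\C[U]$.
\end{cor}

\begin{proof}
The first statement is the K\"unneth theorem over the principal ideal domain $\C[U]$, which is natural and hence equivariant. The second holds because every complex over $\C[U]$ is quasi-isomorphic to its homology.
\end{proof}

\section{The equivariant skein triangle}\label{sec:skein}

In this section, we combine Theorem~\ref{thm:gluing} with the surgery triad used in \cite[Theorem~3.1]{KMAlex} and \cite[Section~10]{GZ}.

\begin{proof}[Proof of Theorem~\ref{thm:skein}]
Let $J$ be an unknot which encircles the two strands with total linking number zero, so that $-1$ surgery on $J$ turns $L_+$ into $L_-$. Let $L'$ be the image of $L_+$ in the zero surgery. Insert $\bK$ at a meridian of each component, and apply (Z4) to $J$, placing the extra circle in the exterior of $L_+$. There it is homologous, away from the patches, to a difference of two meridians. It can thus be removed by Lemma~\ref{lem:triangles}(1). Restricting to the affine chart gives an exact triangle
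\[
\CLI^-(L_+)\to\CLI^-(L_-)\to\CLI^-(L')\to\CLI^-(L_+)[1].
\]

The spanning disk of $J$ caps off to a sphere which meets $L'$ twice, with opposite signs. Cutting the exterior of $L'$ along the resulting annulus gives the exterior of $L_0$. Hence, for some framing, $E(L')=M^\natural$, where $M=E(L_0)$ and $c_1,c_2$ are oriented meridians of the two strands. The points $(0,\infty)$ and $(\infty,0)$ lie outside the affine chart, so on that chart Theorem~\ref{thm:gluing} gives
\[
\cF(M^\natural)\simeq\Delta_*\Delta^*\cF(M;c_1,c_2,\dots).
\]

In case (1), $c_1$ and $c_2$ lie on different tori. Each of $M_{\pm\mp}$ has a contractible suture on a torus, so this equivalence holds everywhere. The curves $c'$ and $c''$ are meridians of the same component of $L'$. Forgetting $c''$ and restricting to the chart gives $\CLI^-(L')\simeq\CLI^-(L_0)/(U_1-U_1')$.

In case (2), $c'$ and $c''$ are meridians of the first two components of $L'$, while $c_1$ and $c_2$ are parallel. By Theorem~\ref{thm:sheaf}(3), $\cF(M;c_1,c_2,\dots)\simeq\Delta_*\cF(E(L_0))$. On the chart, this is the cone of $U_1-U_2$ on $\CLI^-(L_0)\otimes_\C\C[U_2]$, where $U_1$ is the variable of the merged component. Applying $\Delta^*$ sets this map to zero. Thus $\CLI^-(L')\simeq\CLI^-(L_0)\oplus\CLI^-(L_0)[1]$, with $U_1$ and $U_2$ acting in the same way.
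\end{proof}

\begin{rem}
In case (2), each of $M_{\pm\mp}$ is the exterior of $L_0$ with two meridional sutures on the merged component. If $L_0$ is a knot, the last two summands in Theorem~\ref{thm:gluing} therefore each contribute a copy of $\widehat{\KHI}(L_0)$ to $\SHI(E(L'))$, for every framing. These summands are absent from the formula at finite framings in \cite[Section~10.2]{GZ}, but they vanish in the direct limit.
\end{rem}

\begin{thebibliography}{KM10b}

\bibitem[BLSY]{BLSY} J. Baldwin, Z. Li, S. Sivek and F. Ye, \emph{A spectral sequence from knot Floer homology to instanton knot homology}, arXiv:2612.26867.

\bibitem[BS15]{BSNat} J. Baldwin and S. Sivek, \emph{Naturality in sutured monopole and instanton homology}, J. Differential Geom. \textbf{100} (2015).

\bibitem[BS16]{BSContact} J. Baldwin and S. Sivek, \emph{Instanton Floer homology and contact structures}, Selecta Math. \textbf{22} (2016).

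\bibitem[BS22]{BSTrefoil} J. Baldwin and S. Sivek, \emph{Khovanov homology detects the trefoils}, Duke Math. J. \textbf{171} (2022).

\bibitem[Bei]{Beilinson} A. Beilinson, \emph{Coherent sheaves on $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978).

\bibitem[EVZ]{EVZ} J. Etnyre, D. S. Vela-Vick and R. Zarev, \emph{Sutured Floer homology and invariants of Legendrian and transverse knots}, Geom. Topol. \textbf{21} (2017).

\bibitem[GL]{GL} S. Ghosh and Z. Li, \emph{Decomposing sutured monopole and instanton Floer homologies}, arXiv:1910.10842.

\bibitem[GLW]{GLW} S. Ghosh, Z. Li and C.-M. M. Wong, \emph{On the tau invariants in instanton and monopole Floer theories}, J. Topol. \textbf{17} (2024).

\bibitem[GZ]{GZ} S. Ghosh and I. Zemke, \emph{Connected sums and directed systems in knot Floer homologies}, arXiv:2303.06491.

\bibitem[Gol]{Golla} M. Golla, \emph{Comparing invariants of Legendrian knots}, Quantum Topol. \textbf{6} (2015).

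\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES \textbf{126} (2017).

\bibitem[Iso]{Iso} \emph{Sutured instanton homology is isomorphic to sutured Heegaard Floer homology}, preprint, arXiv:2612.38353.

\bibitem[KM10a]{KMSutures} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010).

\bibitem[KM10b]{KMAlex} P. Kronheimer and T. Mrowka, \emph{Instanton Floer homology and the Alexander polynomial}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem[KM11]{KMUnknot} P. Kronheimer and T. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES \textbf{113} (2011).

\bibitem[Li]{Li} Z. Li, \emph{Knot homologies in monopole and instanton theories via sutures}, arXiv:1901.06679.

\bibitem[LYa]{LYHeegaard} Z. Li and F. Ye, \emph{Instanton Floer homology, sutures, and Heegaard diagrams}, arXiv:2010.07836.

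\bibitem[LYb]{LYSurgery} Z. Li and F. Ye, \emph{Knot surgery formulae for instanton Floer homology I: the main theorem}, arXiv:2206.10077.

\bibitem[OS07]{OSSkein} P. Ozsv\'ath and Z. Szab\'o, \emph{On the skein exact sequence for knot Floer homology}, arXiv:0707.1165.

\bibitem[OS08]{OSLinks} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem[Sca]{Scaduto} C. Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015).

\bibitem[TY]{TY} L. Tang and F. Ye, \emph{Eigendecomposition for instantons via $\infty$-category}, arXiv:2611.30364.

\bibitem[Ye]{Ye} F. Ye, \emph{An infinity-categorical TQFT from instantons}, arXiv:2606.29902.

\bibitem[Zar]{Zarev} R. Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\end{thebibliography}

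\end{document}
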